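\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Convergence to viscous shocks by a single barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gallay and Scheel showed that decreasing solutions of a viscous conservation
law with convex flux approach a shifted shock profile, and deduced that every
$\omega$-limit set contains a shock unless all its elements are constant. We
prove the convergence theorem in about one page, using the weak maximum
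principle and no integral estimate. The observation behind the proof is that an
exponential of the potential of the solution is a decaying supersolution of the
equation satisfied by the total flux. Monotonicity of the data is not needed.
For Burgers' equation, we also give a short construction of an $\omega$-limit
set containing shock mergers.
\end{abstract}

\section{Introduction and main results}\label{s:1}

This paper concerns bounded solutions of the conservation law
\begin{equation}\label{SCL}
  \partial_t u + f'(u)\,\partial_x u \,=\, \partial_x^2 u\,,
  \qquad t>0\,,\quad x\in\R\,,
\end{equation}
where $f:\R\to\R$ is smooth and $f''>0$ everywhere. We write
$u(t,\cdot)=\cS_t u_0$ for the solution issued from $u_0\in L^\infty(\R)$, and
$(\cT_y\psi)(x)=\psi(x-y)$ for translations. The patterns that remain visible
somewhere on the line at arbitrarily late times form the set
\begin{equation}\label{omega}
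  \omega(u_0) \,=\, \bigl\{\psi \,;\ \cT_{x_n}\cS_{t_n}u_0\to\psi
  \text{ in } L^\infty_\loc(\R) \text{ for some } t_n\to\infty,\ x_n\in\R\bigr\}\,.
\end{equation}
Requiring $x_n=0$ defines the smaller set $\omega_0(u_0)$.

The basic nonconstant patterns are the viscous shocks
$\phi_{\beta,\alpha}(x-ct)$, which decrease from $\beta$ to $\alpha$ and travel
with speed
\begin{equation}\label{RH}
  c \,=\, \frac{f(\beta)-f(\alpha)}{\beta-\alpha}\,.
\end{equation}
Il'in and Oleinik \cite{IO} proved their stability under perturbations of
finite mass. The central result of Gallay and Scheel
\cite[Proposition~4.1]{GS} dispenses with any such condition when $u_0$ is
nonincreasing. We prove it in the following form.

\begin{prop}\label{p:conv}
Let $u_0\in L^\infty(\R)$ have limits $\beta$ at $-\infty$ and $\alpha$ at
$+\infty$, with $\alpha<\beta$. There is a smooth function $s:(0,\infty)\to\R$
such that
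\begin{equation}\label{conv}
  \sup_{x\in\R}\,\bigl|u(t,x)-\phi_{\beta,\alpha}(x-s(t))\bigr|\,\to\,0
  \quad\text{and}\quad s'(t)\,\to\,c \qquad\text{as } t\to\infty\,.
\end{equation}
In particular $s(t)/t\to c$.
\end{prop}

It is the proof that we claim, and not the added generality. Convergence for
nonmonotone data is due to Engelberg and Schochet \cite{ES}, and Ding, Yuan and
Yuan \cite{DYY} recently determined all bounded data for which it holds.

Like Bressan and Donadello \cite{BD} and Gallay and Scheel, we show that the
total flux $f(u)-cu-\partial_xu$ tends to a constant, and then read this
information as an approximate profile equation. The first step is the difficult
one. In \cite{GS} it rests on an $L^1$--$L^\infty$ estimate, obtained from
Nash's inequality and duality. In \cite{BD,BCS} it is done by following a curve
in the state--flux plane through three successive phases. Here it follows from
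comparison with one explicit function, $e^{\lambda W}$, where $W$ is a primitive
of the suitably normalized solution. The second step then reduces to looking at
the point where the error in \eqref{conv} is largest.

As in \cite[Proposition~1.1]{GS}, convergence has a consequence for arbitrary
bounded data.

\begin{prop}\label{p:omega}
Let $u_0\in L^\infty(\R)$. If $\psi\in\omega(u_0)$ is not constant, then for some
$\alpha<\beta$,
\begin{equation}\label{omshock}
  \omega(\psi) \,=\, \overline{\{\cT_y\phi_{\beta,\alpha}\,;\,y\in\R\}}^{\,L^\infty_\loc}
  \,\subset\, \omega(u_0)\,.
\end{equation}
Thus the nonempty set $\omega(u_0)$ either contains a shock or is made of
constants only.
\end{prop}

The last result is independent of the other two and concerns Burgers' equation,
$f(u)=u^2/2$. For a probability measure $\mu$ on $[-2,2]$ we set
\[
  H_\mu(x) \,=\, \int e^{-zx/2}\dd\mu(z)\,,\qquad \Phi_\mu \,=\, -2H_\mu'/H_\mu\,.
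\]

\begin{prop}\label{p:univ}
For Burgers' equation, there exists $u_0$ with $|u_0|\le2$ such that
$\Phi_\mu\in\omega_0(u_0)$ for every probability measure $\mu$ on $[-2,2]$.
\end{prop}

Symmetric measures carried by $\{-2,0,2\}$ give the merger of two shocks
$-2\sinh x/(e^{-t}+\cosh x)$, and those carried by $\{-a,a\}$ give the steady
shocks $-a\tanh(ax/2)$. We thus recover the example of
\cite[Propositions~1.4 and~6.1]{GS}. That every measure can be realized was
conjectured in \cite[Section~6]{GS}.

\medskip\noindent
\textbf{Outline.} Section~\ref{s:2} lists the classical facts we use, and
Section~\ref{s:3} reduces Proposition~\ref{p:omega} to
Proposition~\ref{p:conv}. The latter is proved in Section~\ref{s:4}, which is
the core of the paper. Section~\ref{s:5} contains the construction for Burgers'
equation, and Section~\ref{s:6} compares the argument with earlier ones.

\section{Basic properties of solutions and shocks}\label{s:2}

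\paragraph{The Cauchy problem.} We take for granted the standard existence and
regularity theory, see e.g.\ \cite{Se}. If $K$ is the heat kernel and
$u_0\in L^\infty(\R)$, then $u(t)=\cS_tu_0$ is the only bounded solution of
\begin{equation}\label{Duh}
  u(t) \,=\, K(t)*u_0-\int_0^t\partial_xK(t-\tau)*f(u(\tau))\dd\tau\,.
\end{equation}
It satisfies $|u|\le\|u_0\|_\infty$ and is smooth for $t>0$. For $t\ge t_0>0$,
each derivative of $u$ is bounded in terms of $f$, $t_0$ and $\|u_0\|_\infty$.

\paragraph{Comparison and continuity.} Three more facts are classical. Their
short proofs are recalled in the Appendix.

\begin{enumerate}[leftmargin=20pt,itemsep=2pt,topsep=2pt,label=\alph*)]
\item \emph{Maximum principle.} Let $z$ be smooth on $[0,\infty)\times\R$ and
bounded above on each strip $[0,T]\times\R$. If
$\partial_tz+b\,\partial_xz-\partial_x^2z\le0$ with $b$ bounded, then
$z\le\sup z(0,\cdot)$.

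\item \emph{Continuity.} If a bounded sequence $u_0^n$ in $L^\infty(\R)$
converges almost everywhere to $u_0$, then $\cS_tu_0^n\to\cS_tu_0$ in
$C^1_\loc(\R)$ for each $t>0$.

\item \emph{Oleinik's one-sided bound.} Every bounded solution satisfies
$\limsup_{t\to\infty}\sup_x\partial_xu(t,x)\le0$.
\end{enumerate}

Property c) is used only in Section~\ref{s:3}. For $u_0$ as in
Proposition~\ref{p:conv}, we may apply b) to $u_0(\cdot+x_n)$ with
$x_n\to\pm\infty$. This gives
\begin{equation}\label{limits}
  u(t,-\infty)=\beta\,,\qquad u(t,+\infty)=\alpha\,,\qquad
  \partial_xu(t,\pm\infty)=0\,,\qquad t>0\,.
\end{equation}

\paragraph{Shock profiles.} With $c$ as in \eqref{RH}, the profile
$\phi_{\beta,\alpha}$ is the solution of
\begin{equation}\label{ODE}
  \phi' \,=\, f(\phi)-f(\alpha)-c(\phi-\alpha)\,,\qquad \phi(0)=(\alpha+\beta)/2\,.
\end{equation}
The right-hand side vanishes at $\alpha$ and $\beta$ and is negative in between,
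so $\phi_{\beta,\alpha}$ decreases strictly from $\beta$ to $\alpha$.

\section{Shocks in $\omega$-limit sets}\label{s:3}

The passage from convergence to the structure of $\omega(u_0)$ is that of
\cite{GS}.

\begin{proof}[\bf Proof of Proposition~\ref{p:omega}]
The set $\omega(u_0)$ is nonempty by the Arzel\`a--Ascoli theorem, and its
elements are nonincreasing by c). A nonconstant $\psi\in\omega(u_0)$ therefore has
limits $\beta>\alpha$ at $\mp\infty$. By Proposition~\ref{p:conv},
\[
  \|\cT_{x_n}\cS_{t_n}\psi-\cT_{x_n+s(t_n)}\phi_{\beta,\alpha}\|_\infty\,\to\,0
\]
whenever $t_n\to\infty$. As the points $x_n$ are arbitrary, this proves the
equality in \eqref{omshock}. Next, b) shows that $\cT_y\cS_t\psi\in\omega(u_0)$
for all $y\in\R$ and $t>0$. Since $\omega(u_0)$ is closed in $L^\infty_\loc(\R)$
by a diagonal argument, it contains $\omega(\psi)$.
\end{proof}

\section{Convergence to shocks}\label{s:4}

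We now prove Proposition~\ref{p:conv}. By the mean value theorem, $f'(m)=c$ for
some $m\in(\alpha,\beta)$. We replace
\[
  u(t,x)\ \text{ by }\ u\bigl(t+1,x+c(t+1)\bigr)-m\,,\qquad
  f(q)\ \text{ by }\ f(m+q)-f(m)-cq\,,
\]
and $\alpha,\beta$ by $\alpha-m,\beta-m$. Equation \eqref{SCL} is preserved. The
new solution is bounded on $[0,\infty)\times\R$ together with each of its
derivatives, \eqref{limits} holds for all $t\ge0$, and
\[
  \alpha<0<\beta\,,\qquad f(0)=f'(0)=0\,,\qquad f(\alpha)=f(\beta)=:h>0\,.
\]
The shock is now at rest. We denote by $\phi$ the translate of its profile that
vanishes at the origin, so that $\phi'=f(\phi)-h$ by \eqref{ODE}. Let
$M=\sup|u|$ and $\lambda=\frac12\min_{[-M,M]}f''>0$. Taylor's formula gives
\begin{equation}\label{Taylor}
  f(p)-f(q)-f'(q)(p-q)\,\ge\,\lambda(p-q)^2\,,\qquad p,q\in[-M,M]\,.
\end{equation}

\begin{lem}\label{l:key}
The function $v=\partial_xu-f(u)+h$ satisfies $\|v(t)\|_\infty\to0$ as
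$t\to\infty$.
\end{lem}

\begin{proof}[\bf Proof]
Since $\partial_tu=\partial_x(\partial_xu-f(u))$, there is a smooth function $W$
on $[0,\infty)\times\R$ with
\[
  \partial_xW=u\,,\qquad \partial_tW=\partial_xu-f(u)=v-h\,.
\]
Let $\cL=\partial_t+f'(u)\partial_x-\partial_x^2$. Differentiating the identity
$\partial_tW+f(\partial_xW)=\partial_x^2W$ in time gives $\cL v=0$. Moreover
$\cL W=uf'(u)-f(u)$, so that \eqref{Taylor} with $p=0$ and $q=u$ yields
\begin{equation}\label{super}
  \cL\,e^{\lambda W} \,=\, \lambda e^{\lambda W}\bigl(uf'(u)-f(u)-\lambda u^2\bigr)
  \,\ge\,0\,.
\end{equation}
Fix $\epsilon>0$. By \eqref{limits}, $|v(0,\cdot)|\le\epsilon$ outside a compact
interval, and on that interval $e^{\lambda W(0,\cdot)}$ has a positive minimum.
For a sufficiently large constant $A$, the inequality
\begin{equation}\label{barrier}
  |v|\,\le\,\epsilon+A\,e^{\lambda W}
\end{equation}
therefore holds at $t=0$. The maximum principle, applied to
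$\pm v-Ae^{\lambda W}$, extends it to all $t\ge0$.

It remains to see that $W\to-\infty$ uniformly. For $p\in\{\alpha/2,\beta/2\}$,
the function $z=W-px+f(p)t$ satisfies $\partial_xz=u-p$ and
\[
  \partial_tz-\partial_x^2z \,=\, f(p)-f(u) \,=\, -b\,\partial_xz\,,\qquad
  b=\int_0^1f'\bigl(p+\theta(u-p)\bigr)\dd\theta\,.
\]
As $\alpha<p<\beta$, the function $z(0,\cdot)$ increases near $-\infty$ and
decreases near $+\infty$, hence is bounded above. Since $\partial_tz$ and $b$
are bounded, the maximum principle applies and gives $W\le C+px-f(p)t$ for both
values of $p$. At each $x$, one of them satisfies $px\le0$. Consequently
\begin{equation}\label{decay}
  W(t,x)\,\le\,C-\gamma t\,,\qquad \gamma=\min\{f(\alpha/2),f(\beta/2)\}>0\,.
\end{equation}
By \eqref{barrier} we obtain $\limsup_{t\to\infty}\|v(t)\|_\infty\le\epsilon$,
and $\epsilon$ was arbitrary.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{p:conv}]
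Let $t$ be so large that $\|v(t)\|_\infty\le h/2$. At any zero of $u(t,\cdot)$
we have $\partial_xu=v-h\le-h/2$. In view of \eqref{limits}, $u(t,\cdot)$ has
exactly one zero $\sigma(t)$, and has everywhere the same sign as
$\phi(\cdot-\sigma(t))$. By the implicit function theorem $\sigma$ is smooth.
Since $\partial_tu=\partial_xv$,
\[
  |\sigma'(t)| \,=\, \Bigl|\frac{\partial_xv}{\partial_xu}(t,\sigma(t))\Bigr|
  \,\le\, \frac2h\,\|\partial_xv(t)\|_\infty \,\to\,0\,,
\]
where we used Lemma~\ref{l:key}, the boundedness of $\partial_x^2v$, and
Landau's inequality $\|g'\|_\infty^2\le4\|g\|_\infty\|g''\|_\infty$.

The error $E(x)=u(t,x)-\phi(x-\sigma(t))$ vanishes at $\pm\infty$, so $|E|$
attains its maximum. At that point,
\[
  0 \,=\, E' \,=\, f(u)-f(\phi)+v\,.
\]
Call $p,q$ the values of $u$ and $\phi$ there, ordered so that $|p|\ge|q|$. They
have the same sign, hence $f'(q)(p-q)\ge0$, and \eqref{Taylor} gives
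\begin{equation}\label{final}
  \lambda\|E\|_\infty^2 \,=\, \lambda(p-q)^2 \,\le\, f(p)-f(q)
  \,\le\, \|v(t)\|_\infty \,\to\, 0\,.
\end{equation}
In the original variables we have proved \eqref{conv} with
$s(t)=ct+\sigma(t-1)-\phi_{\beta,\alpha}^{-1}(m)$ for large $t$. A cutoff in
time turns $s$ into a smooth function on $(0,\infty)$.
\end{proof}

\begin{rem}
For nonincreasing data, it is noted at the end of \cite[Section~4]{GS} that
$f''\ge0$ on $[\alpha,\beta]$ suffices. The barrier covers this case too,
provided $f$ is not affine on $[\alpha,\beta]$, which is needed for a shock to
exist. We then still have $h>0$ and $\cL W\ge0$. Taking for $p$ the two roots of
$f(p)=h/2$ in $(\alpha,\beta)$ gives \eqref{decay} with $\gamma=h/2$. With
$\lambda=\gamma/(2M^2)$, the function $e^{\lambda(W+\gamma t/2)}$ is a
supersolution that tends to zero uniformly, so Lemma~\ref{l:key} holds and
$\sigma'\to0$ as before. In place of \eqref{final} one concludes as in
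\cite{GS}: the function $u(t,\cdot+\sigma(t))$ vanishes at $0$ and solves the
equation of $\phi$ up to the error $v$. It thus converges to $\phi$ locally
uniformly, and then uniformly by monotonicity.
\end{rem}

\section{Limit sets beyond shocks}\label{s:5}

In this section $f(u)=u^2/2$. If $U_0>0$ and $\log U_0$ is Lipschitz, the
Cole--Hopf formula \cite{Co,Ho} states that the solution with data
$u_0=-2(\log U_0)'$ is $u(T)=-2\partial_x\log(K(T)*U_0)$. Equivalently,
\begin{equation}\label{CH}
  u(T,x) \,=\, \frac xT-2\,\frac{(I_TU_0)'(x)}{(I_TU_0)(x)}\,,\qquad
  (I_TG)(x) \,:=\, \frac1T\int_\R e^{(2xy-y^2)/(4T)}\,G(y)\dd y\,.
\end{equation}
We borrow from \cite[Section~6]{GS} the idea of writing $U_0$ as a series whose
terms take over at widely separated times. Our terms are integrable, so that
the earlier ones simply fade away.

\begin{lem}\label{l:block}
Let $\mu$ be a probability measure carried by a finite subset of
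$(-2,2)\setminus\{0\}$, and let
\[
  G_{\mu,T}(y) \,=\, \frac T8\int(4-z^2)\,e^{z^2T/4-|y+zT|}\dd\mu(z)\,.
\]
As $T\to\infty$, we have $\sup_ye^{-|y|}G_{\mu,T}(y)\to0$, and
$I_T(G+G_{\mu,T})\to H_\mu$ locally uniformly for every fixed $G\in L^1(\R)$.
\end{lem}

\begin{proof}[\bf Proof]
The first claim holds because $z^2T/4-|y+zT|\le|y|-|z|T/2$ when $|z|\le2$. Next,
$2xy-y^2\le x^2$, so that $|I_TG(x)|\le T^{-1}e^{x^2/(4T)}\|G\|_{L^1}$. Finally,
the substitution $y=\eta-zT$ gives
\[
  I_TG_{\mu,T}(x) \,=\, \int e^{-zx/2}\biggl[\frac{4-z^2}{8}\int_\R
  e^{z\eta/2-|\eta|}\,e^{(2x\eta-\eta^2)/(4T)}\dd\eta\biggr]\dd\mu(z)\,.
\]
Since $\int_\R e^{z\eta/2-|\eta|}\dd\eta=8/(4-z^2)$, the bracket tends to $1$ by
dominated convergence, locally uniformly in $x$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{p:univ}]
Consider the measures allowed in Lemma~\ref{l:block} whose atoms and weights are
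rational, and let $(\mu_n)$ list each of them infinitely often. Every probability
measure $\mu$ on $[-2,2]$ is the weak limit of a subsequence. By the lemma, we
can choose $T_n\ge n$ inductively, so large that $G_n=G_{\mu_n,T_n}$ satisfies
\begin{align*}
  &|I_{T_n}(G_1+\dots+G_n)-H_{\mu_n}|\le2^{-n}\ \text{ on }[-n,n]\,,\\
  &G_n(y)\le2^{-n}e^{|y|}\ \text{ on }\R\,,\qquad
  I_{T_j}G_n\le2^{-n}\ \text{ on }[-j,j]\ \text{ for all } j<n\,.
\end{align*}
The sum $U_0=\sum_nG_n$ is finite and positive. It inherits from its terms the
inequality $U_0(y)\le e^{|y-y'|}U_0(y')$, so $u_0=-2(\log U_0)'$ satisfies
$|u_0|\le2$. By construction, $F_n=I_{T_n}U_0$ differs from $H_{\mu_n}$ by at
most $2^{1-n}$ on $[-n,n]$. Along a subsequence for which $\mu_n\to\mu$, we thus
have $F_n\to H_\mu$ pointwise. All these functions are smooth and convex, so the
convergence holds in $C^1_\loc(\R)$ \cite[Theorems~10.8 and~25.7]{Ro}. As
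$H_\mu>0$, formula \eqref{CH} shows that $u(T_n,\cdot)\to\Phi_\mu$ locally
uniformly along that subsequence.
\end{proof}

Since the constants $\pm2$ belong to $\omega_0(u_0)$, they are the essential
supremum and infimum of $u_0$. Scaling and a Galilean transformation carry the
result, with $\omega$ in place of $\omega_0$, to any interval $[\alpha,\beta]$.
This is the form conjectured in \cite{GS}.

\section{Discussion}\label{s:6}

The proof of Proposition~\ref{p:conv} consists of two applications of the weak
maximum principle and two of Taylor's inequality \eqref{Taylor}. Compared with
\cite{GS}, three things have changed. The barrier \eqref{barrier} replaces the
whole $L^1$--$L^\infty$ theory of $\cL$, namely the entropy inequalities, Nash's
inequality, the adjoint equation and the duality argument. That theory requires
$\partial_xu\le0$, which explains why monotonicity is no longer needed. The
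speed of the shift is read off from Lemma~\ref{l:key}, without a separate
comparison with perturbed shocks. Lastly, \eqref{final} gives uniform
convergence directly, without a local estimate followed by control of the tails.

Several ingredients are not new. Applying the maximum principle to primitives of
solutions goes back to \cite{IO}. The total flux and its equation $\cL v=0$
appear in \cite{BB,BD,GS}. A bound for the distance to a profile in terms of
$\|v\|_\infty$, linear and hence sharper than \eqref{final}, is given in
\cite{BD}, see \cite[Lemma~3.1]{BCS}. The barrier itself is suggested by the
Cole--Hopf transformation. For Burgers' equation $\lambda=1/2$, equality holds
in \eqref{super}, and $e^{W/2}$ is the reciprocal of the associated solution of
the heat equation. We do not know of an earlier use of this function to bound
the total flux for a general convex $f$.

Potentials are also central in \cite{DYY}. There, two auxiliary
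Hamilton--Jacobi solutions are combined into an approximate shock, whose
position is fixed by a mass condition, and the remainder is controlled by a
weighted estimate. That analysis is much longer and proves much more, as it
allows oscillating tails and is uniform in the viscosity. Likewise \cite{BD}
treats nonconvex fluxes, for which \eqref{super} may fail. Our account of
\cite{BD} relies on its review in \cite{BCS}. We know \cite{ES} only from its
abstract and from \cite{DYY}, and have not compared its proof with ours.

\appendix
\section{Appendix}

\subsection{The maximum principle}
Let $\kappa=2+\|b\|_\infty$ and $\eta>0$. The function
$\tilde z=z-\eta\,e^{\kappa t}\cosh x$ attains its maximum over $[0,T]\times\R$
and satisfies $\partial_t\tilde z+b\,\partial_x\tilde z-\partial_x^2\tilde z<0$.
The maximum must therefore be attained at $t=0$. Letting $\eta\to0$ gives a).

\subsection{Continuity with respect to the data}
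The solutions $\cS_tu_0^n$ are uniformly bounded, and so are their derivatives
for $t\ge t_0>0$. Each subsequence thus has a further subsequence that converges
in $C^1_\loc((0,\infty)\times\R)$ to a bounded function. As
$\|\partial_xK(t)\|_{L^1}=(\pi t)^{-1/2}$ is integrable near $t=0$, dominated
convergence shows that this limit solves \eqref{Duh} with data $u_0$. By
uniqueness it equals $\cS_tu_0$, which proves b).

\subsection{Oleinik's bound}
We use the same auxiliary function as \cite[Section~A.1]{GS}. After a shift in
time, $u$ has bounded derivatives for $t\ge0$. Let $k>0$ be a lower bound for
$f''(u)$, and put $w=\partial_xu$. With
$\cL=\partial_t+f'(u)\partial_x-\partial_x^2$ we have $\cL w=-f''(u)w^2$, hence
$\cL(kt^2w-t)\le-(ktw-1)^2\le0$. By a), $w\le1/(kt)$, and c) follows.

\begin{thebibliography}{99}

\bibitem{BB} S.~Bianchini and A.~Bressan, On a Lyapunov functional relating
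shortening curves and viscous conservation laws, \emph{Nonlinear Anal.}
\textbf{51} (2002), 649--662.

\bibitem{BCS} A.~Bressan, L.~Caravenna and W.~Shen, Local asymptotic patterns
for viscous approximations of conservation laws, arXiv:2605.00189 (2026).

\bibitem{BD} A.~Bressan and C.~Donadello, On the formation of scalar viscous
shocks, \emph{Int. J. Dyn. Syst. Differ. Equ.} \textbf{1} (2007), 1--11.

\bibitem{Co} J.~D.~Cole, On a quasi-linear parabolic equation occurring in
aerodynamics, \emph{Quart. Appl. Math.} \textbf{9} (1951), 225--236.

\bibitem{DYY} Z.~Ding, Q.~Yuan and Y.~Yuan, Global stability of scalar shocks: a
sharp criterion, estimates uniform in viscosity, and shock shifts,
arXiv:2612.36475 (2026).

\bibitem{ES} S.~Engelberg and S.~Schochet, Nonintegrable perturbations of scalar
viscous shock profiles, \emph{Asymptot. Anal.} \textbf{48} (2006), 121--140.

\bibitem{GS} Th.~Gallay and A.~Scheel, Viscous shocks and long-time behavior of
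scalar conservation laws, arXiv:2306.13341 (2023).

\bibitem{Ho} E.~Hopf, The partial differential equation $u_t+uu_x=\mu u_{xx}$,
\emph{Comm. Pure Appl. Math.} \textbf{3} (1950), 201--230.

\bibitem{IO} A.~M.~Il'in and O.~A.~Oleinik, Asymptotic behavior of solutions of
the Cauchy problem for some quasilinear equations for large values of the time,
\emph{Mat. Sb. (N.S.)} \textbf{51(93)} (1960), 191--216.

\bibitem{Ro} R.~T.~Rockafellar, \emph{Convex Analysis}, Princeton University
Press, 1970.

\bibitem{Se} D.~Serre, $L^1$-stability of nonlinear waves in scalar conservation
laws, in \emph{Handbook of Differential Equations: Evolutionary Equations},
Vol.~I, North-Holland, 2004, 473--553.

\end{thebibliography}

\end{document}
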